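\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}[section]
\DeclareMathOperator{\mi}{mid}

\begin{document}

\thispagestyle{empty}
\centerline{\Large\bf Sharper packing and covering bounds}
\smallskip
\centerline{\Large\bf for balls on Busemann surfaces}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.}
Let $\rho(S)$ and $\nu(S)$ be the covering and packing numbers, by closed balls of radius $\delta$, of a nonempty compact subset $S$ of a Busemann surface. Chepoi, Estellon, and Naves proved that $\rho(S)\le 19\nu(S)$. We show that $\rho(S)\le 6\nu(S)-3$. For CAT(0) surfaces, and so for subsets of simple polygons with the geodesic metric, we show that $\rho(S)\le 5\nu(S)-2$. Both bounds come from a local statement: the points of $S$ within $2\delta$ of an end of a diametral pair can be covered by six balls of radius $\delta$, and by five in the CAT(0) case. We also prove that five is optimal in this statement.}

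\section{Introduction}

A family of sets with $\nu$ pairwise disjoint members cannot be pierced by fewer than $\nu$ points. For many geometric families a constant multiple of the largest such $\nu$ is enough, and one would like to know how small the constant can be. For balls of equal radius in a metric space, piercing the balls is the same as covering their centers. The question then compares the covering number of a set with its packing number.

In the Euclidean plane the usual argument is greedy~\cite{KNPS,DuJi}. Take the highest point $v$ of the set. The points within $2\delta$ of $v$ lie in a half-disk, which four disks of radius $\delta$ cover. Put $v$ in the packing, delete the covered points, and repeat. This gives the constant $4$.

Chepoi, Estellon, and Naves~\cite{CEN} carried this scheme over to Busemann surfaces. These include the hyperbolic plane and all strictly convex normed planes, and every simple polygon embeds isometrically in one of them. On such a surface a ball of radius $2\delta$ may require arbitrarily many balls of radius $\delta$. Nevertheless, they showed that $19$ balls suffice for each greedy step if $v$ is an end of a diametral pair.

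In this note we reduce $19$ to $6$ for all Busemann surfaces, and to $5$ for CAT(0) surfaces. We also give a CAT(0) surface on which such a step needs five balls, so the Euclidean value $4$ is out of reach of this choice of $v$. The best possible ratio between the covering and packing numbers is not determined here.

\section{Preliminaries and main results}

We first collect the facts about non-positive curvature that we use. We then fix the notation for coverings and packings, discuss earlier work, and state the results.

\subsection{Busemann surfaces}

A geodesic metric space is a \emph{Busemann space} if $t\mapsto d(\gamma(t),\gamma'(t))$ is convex for any two constant speed geodesics $\gamma,\gamma'$. A \emph{Busemann surface} $(\mathcal S,d)$ is a complete Busemann space homeomorphic to $\mathbb R^2$. Completeness gives the extension of geodesics, on which \cite{CEN} also relies. We write $B_r(p)$ for the closed ball of radius $r$ centered at $p$.

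In a Busemann space any two points $p,q$ are joined by a unique geodesic $[p,q]$, which depends continuously on its ends. The distance to a fixed point is convex along geodesics, so balls are convex and contractible~\cite[Chapter 8]{Pa}. If $\mi(p,q)$ denotes the midpoint of $[p,q]$, then
\begin{equation}\label{eq:mid}
d(\mi(a,p),\mi(a,q))\le \tfrac12 d(p,q).
\end{equation}
In a Busemann surface closed balls are compact, by the Hopf--Rinow theorem, and every geodesic extends to a geodesic line~\cite[Lemma 1]{ChChNa}. The triangle inequality gives the quadrangle condition used in~\cite{CEN}:
\begin{equation}\label{eq:quad}
[a,c]\cap[p,q]\neq\varnothing\quad\Longrightarrow\quad d(c,p)+d(a,q)\le d(c,a)+d(p,q).
\end{equation}

A geodesic space is \emph{CAT(0)} if, whenever $q_\lambda$ is the point of $[q_0,q_1]$ at distance $\lambda\, d(q_0,q_1)$ from $q_0$, every point $p$ satisfies
\begin{equation}\label{eq:cat}
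d(p,q_\lambda)^2\le(1-\lambda)d(p,q_0)^2+\lambda d(p,q_1)^2-\lambda(1-\lambda)d(q_0,q_1)^2 .
\end{equation}
Such spaces are Busemann spaces, and the nearest point projection onto a compact convex subset is $1$-Lipschitz~\cite[Chapter II.2]{BrHa}. A \emph{CAT(0) surface} is a Busemann surface that is CAT(0). We need the following case of Reshetnyak's majorization theorem.

\medskip\noindent{\bf Theorem A} \cite{Re}. {\it Let $a,b,c$ be points of a complete CAT(0) space $X$, and let $T$ be a solid Euclidean triangle with side lengths $d(a,b)$, $d(b,c)$, $d(c,a)$. There is a $1$-Lipschitz map $T\to X$ sending each side of $T$ isometrically onto the corresponding geodesic.}
\medskip

A simple polygon with its geodesic metric is a convex subset of a CAT(0) surface~\cite{ChChNa,CEN}. To construct the surface, attach a Euclidean half-plane along each side of the polygon. At each vertex, glue the two adjacent half-planes along their free boundary rays.

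\subsection{Covering and packing with balls}

Fix $\delta>0$ and a nonempty compact set $S\subseteq\mathcal S$. The \emph{covering number} $\rho(S)$ is the least number of balls $B_\delta(c)$, $c\in\mathcal S$, whose union contains $S$. The \emph{packing number} $\nu(S)$ is the largest size of a subset of $S$ with pairwise distances greater than $2\delta$. Clearly $\nu(S)\le\rho(S)$.

Following \cite{CEN}, a space has the \emph{weak doubling property} with constant $\kappa$ if, for every $\delta$, every nonempty compact set $S$ contains a point $v$ such that $\kappa$ balls of radius $\delta$ cover $B_{2\delta}(v)\cap S$.

\subsection{Related work}

Chepoi, Estellon, and Naves proved that Busemann surfaces have the weak doubling property with constant $19$, and deduced that $\rho(S)\le19\nu(S)$. We know of no later improvement of this inequality, even for simple polygons. They also settled the case $\nu(S)=1$.

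\medskip\noindent{\bf Theorem B} \cite[Proposition 2]{CEN}. {\it A compact subset of a Busemann surface with diameter at most $2\delta$ can be covered by three balls of radius $\delta$.}
\medskip

Three balls may be necessary in the Euclidean plane~\cite{Gr}. For translates of a centrally symmetric planar convex body, that is, for balls in a normed plane, Kim, Nakprasit, Pelsmajer, and Skokan~\cite{KNPS} proved $\rho\le6\nu-3$. Dumitrescu and Jiang~\cite{DuJi} improved this to $\rho\le4\nu-1$. Both arguments use the linear structure of the plane.

Linear bounds for piercing in terms of packing are known for pseudo-disks~\cite{ChHP} and for balls of arbitrary radii in graphs excluding a minor~\cite{BCE}. In a simple polygon, five points pierce any family of pairwise intersecting geodesic disks~\cite{ACM}. Browne and Kasthurirangan~\cite{BrKa} recently gave a $9$-approximation algorithm for covering a simple polygon by geodesic unit balls. Their analysis compares the output with an optimal covering rather than with a packing.

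\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $S$ be a nonempty compact subset of a Busemann surface $(\mathcal S,d)$, and let $\delta>0$. Then
\[\rho(S)\le 6\nu(S)-3.\]
If $\mathcal S$ is a CAT(0) surface, then $\rho(S)\le5\nu(S)-2$.
\end{theorem}

\begin{corollary}
Let $S$ be a nonempty compact subset of a simple polygon $\mathcal P$ with the geodesic metric. Then $S$ can be covered by at most $5\nu(S)-2$ balls of radius $\delta$ with centers in $\mathcal P$. In particular, $\rho(\mathcal P)\le5\nu(\mathcal P)-2$.
\end{corollary}

\begin{proof}
Embed $\mathcal P$ as a convex subset of a CAT(0) surface and apply Theorem~\ref{thm:main}. Projecting the centers onto $\mathcal P$ does not increase their distances to the points of $S$.
\end{proof}

Theorem~\ref{thm:main} follows from the next two propositions. For distinct points $u,v$, let
\[H(u,v):=B_{2\delta}(v)\cap B_{d(u,v)}(u).\]
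If $v$ is a point of $S$ farthest from $u$, then $B_{2\delta}(v)\cap S\subseteq H(u,v)$. So the propositions give the weak doubling property with constants $6$ and $5$.

\begin{proposition}\label{prop:six}
In a Busemann surface, $H(u,v)$ can be covered by six balls of radius $\delta$.
\end{proposition}

\begin{proposition}\label{prop:five}
In a CAT(0) surface, $H(u,v)$ can be covered by five balls of radius $\delta$.
\end{proposition}

The second bound is best possible, even for diametral pairs.

\begin{proposition}\label{prop:sharp}
There are a CAT(0) surface and a finite subset $S$ with a unique diametral pair $u,v$ such that neither $B_{2\delta}(v)\cap S$ nor $B_{2\delta}(u)\cap S$ can be covered by four balls of radius $\delta$.
\end{proposition}

As in \cite{CEN}, we draw a line through $u$ and $v$ and choose an extreme point $w$ on each side of it. We do not, however, cut $H(u,v)$ into sets of small diameter, which cost three balls each. Instead, a winding number argument reduces the covering to finitely many distance inequalities. We satisfy them by sliding suitable points toward $u$. Each side of the line receives two balls. The middle part receives two more in general, and one in the CAT(0) case, where our model is the Euclidean covering of a half-disk from~\cite{DuJi}.

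\begin{remark}
Both bounds of Theorem~\ref{thm:main} are attained when $\nu(S)=1$. Theorem~B is used only for the additive terms; the inequalities $\rho\le6\nu$ and $\rho\le5\nu$ do not depend on it.
\end{remark}

\section{Proofs}

We rescale so that $\delta=1$, and write $B(c)$ for $B_1(c)$. Subsection~\ref{s:thm} derives the theorem from the propositions. Subsection~\ref{s:aux} contains the covering criterion and the other tools shared by Propositions~\ref{prop:six} and~\ref{prop:five}. The three propositions are proved in Subsections~\ref{s:six}--\ref{s:sharp}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:thm}

Let $\kappa=5$ if $\mathcal S$ is CAT(0), and $\kappa=6$ otherwise. We must show that $\rho(S)\le\kappa(\nu(S)-1)+3$.

First let $S$ be finite, and use induction on $|S|$. If $S$ has diameter at most $2$, apply Theorem~B. Otherwise let $u,v$ be a diametral pair and put $S':=S\setminus B_2(v)$. This set contains $u$. Adding $v$ to a packing of $S'$ gives a packing of $S$, so $\nu(S')\le\nu(S)-1$. Since $S\setminus S'\subseteq H(u,v)$, Propositions~\ref{prop:six} and~\ref{prop:five} give $\rho(S)\le\kappa+\rho(S')$. The bound follows by induction.

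For compact $S$, choose finite sets $S_1\subseteq S_2\subseteq\cdots$ whose union is dense in $S$. Each is covered by $\kappa(\nu(S)-1)+3$ balls with centers within distance $1$ of $S$. Along a subsequence all the centers converge. The limit balls cover every $S_i$, and they cover $S$ because their union is closed. \qed

\subsection{Auxiliary results}\label{s:aux}

Extend $[v,u]$ to a unit speed line $\ell:\mathbb R\to\mathcal S$ with $\ell(0)=v$ and $\ell(R)=u$, where $R=d(u,v)$. Moving $u$ away from $v$ along $\ell$ only enlarges $H(u,v)$, so we assume that $R\ge10$. Define the \emph{depth} of a point $p$ by
\[g(p):=R-d(p,u).\]
The function $g$ is $1$-Lipschitz and concave along geodesics, and $g(\ell(t))=t$ for $t\le R$. In particular $g(p)\le d(v,p)$. The set to be covered is
\[H:=H(u,v)=\{p:\ d(v,p)\le2,\ g(p)\ge0\}.\]
For $0\le t\le d(p,u)$, let $p^t$ be the point of $[p,u]$ at distance $t$ from $p$. Thus $g(p^t)=g(p)+t$ and $v^t=\ell(t)$.

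\begin{lemma}\label{lem:flow}
We have $d(p^t,q^t)\le d(p,q)$ whenever both points are defined.
\end{lemma}

\begin{proof}
Let $T=\min\{d(p,u),d(q,u)\}$. The function $t\mapsto d(p^t,q^t)$ is convex on $[0,T]$. Its value at $T$ is $|d(p,u)-d(q,u)|$, which is at most its value at $0$.
\end{proof}

Adding a point $\omega$ at infinity turns $\mathcal S$ into a sphere, in which $\ell\cup\{\omega\}$ is a Jordan curve. By the Schoenflies theorem we may identify this sphere with $\mathbb C\cup\{\infty\}$ so that $\ell\cup\{\omega\}$ is the extended real axis and
\[v=0,\qquad u=\infty,\qquad \omega=-1.\]
The interior of $[v,u]$ is then the positive real axis. We call the open upper and lower half-planes the \emph{sides} of $\ell$. The union of $\ell$ with either side is convex, since a geodesic cannot leave $\ell$ and return to it.

\begin{lemma}\label{lem:corner}
Each side of $\ell$ contains a point $w$ with $d(v,w)=2$ and $g(w)=0$.
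\end{lemma}

\begin{proof}
A small semicircle around $\omega$, drawn on the given side, joins the two ends of $\ell$ and avoids the compact set $B_2(v)$. Replace each of its points $q$ by the point of $[v,q]$ at distance $2$ from $v$. This gives a path from $\ell(-2)$ to $\ell(2)$, contained in the union of $\ell$ and the given side, all of whose points are at distance $2$ from $v$. Along it $g$ goes from $-2$ to $2$, so it vanishes at some point $w$. This point is neither $\ell(-2)$ nor $\ell(2)$, so it is not on $\ell$.
\end{proof}

Fix such points $w_+$ and $w_-$, one on each side. When only one side is considered, we drop the sign and let $\gamma:[0,2]\to\mathcal S$ be the unit speed geodesic from $v$ to $w$. Since $g(v)=g(w)=0$,
\begin{equation}\label{eq:sag}
0\le g(\gamma(r))\le\min\{r,2-r\}.
\end{equation}

A \emph{wing} at $w$ is a quadruple of points $(y,z,c,m)$ with $y\in[v,w]$, $d(v,z)=2$, and $g(z),g(m)\ge0$, such that, for $b:=\mi(v,z)$,
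\begin{itemize}
\item[(W1)] $w,z,b\in B(m)$ and $d(m,y)\le1-g(y)$;
\item[(W2)] $v,b\in B(c)$ and $d(c,y)\le1-g(y)$.
\end{itemize}
By \eqref{eq:sag}, the point $y$ lies in both balls. Also, (W1) and \eqref{eq:mid} give
\begin{equation}\label{eq:chord}
d(w,z)\le2\qquad\text{and}\qquad d(\gamma(1),b)\le1 .
\end{equation}

We write $\langle p_1,\dots,p_k\rangle$ for the path formed by the geodesics $[p_i,p_{i+1}]$. Two such paths with the same ends and with all their vertices in one ball lie in that ball, and they are homotopic in it. All homotopies below fix the ends and are composed of moves of this kind.

\begin{lemma}[Covering criterion]\label{lem:cover}
Let $(y_\pm,z_\pm,c_\pm,m_\pm)$ be wings at $w_\pm$. Let $j\in\{1,2\}$, and let
\[z_+=a_0,\ n_1,\ a_1,\ \dots,\ n_j,\ a_j=z_-\]
be points of nonnegative depth such that $d(v,a_i)\ge2$ and $a_{i-1},a_i\in B(n_i)$ for all $i$. Let $U$ be the union of the $4+j$ unit balls centered at $c_\pm$, $m_\pm$, and the $n_i$. If the loop $\langle v,a_0,\dots,a_j,v\rangle$ is null-homotopic in $U$, then $H\subseteq U$.
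\end{lemma}

\begin{proof}
All the centers are within distance $3$ of $v$, so $U\subseteq B_4(v)$ and $u\notin U$. Consider the following two paths in $U$ (see Figure~\ref{fig}):
\begin{align*}
\Lambda&:=\langle w_+,m_+,y_+,c_+,v,c_-,y_-,m_-,w_-\rangle,\\
\Sigma&:=\langle w_+,m_+,a_0,n_1,a_1,\dots,n_j,a_j,m_-,w_-\rangle .
\end{align*}
On either side, a move in $B(c)$ followed by a move in $B(m)$ gives
\[\langle v,c,y,m,w,m,z\rangle\simeq\langle v,b,y,m,w,m,z\rangle\simeq\langle v,b,z\rangle=\langle v,z\rangle .\]
Also $\langle a_{i-1},n_i,a_i\rangle\simeq\langle a_{i-1},a_i\rangle$. So the loop formed by $\Lambda$ and $\Sigma$ is homotopic to the loop in the statement. Hence $\Lambda$ and $\Sigma$ are homotopic in $U$.

Suppose that $p\in H\setminus U$. Each edge of $\Lambda$ joins a center $o$ to a point $a$ with $d(o,a)\le1-g(a)$. If $[p,u]$ met this edge, then \eqref{eq:quad} would give
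\[d(o,p)\le d(o,a)+g(a)-g(p)\le1 .\]
Each edge of $\Sigma$ joins a center $o$ to a point $a$ with $d(o,a)\le1$ and $d(v,a)\ge2$. If $[p,v]$ met this edge, then \eqref{eq:quad} would give
\[d(o,p)\le d(o,a)+d(p,v)-d(a,v)\le1 .\]
Therefore $[p,u]$ misses $\Lambda$, and $[p,v]$ misses $\Sigma$.

Prolong $[u,w_\pm]$ beyond $w_\pm$ by a geodesic ray $\Gamma_\pm$ starting at $w_\pm$. This ray misses $\ell$, as otherwise the uniqueness of geodesics would put $w_\pm$ on $\ell$. All its points except $w_\pm$ have negative depth, whereas $g\ge0$ on $[p,u]$ and on $[p,v]$. Adding $\Gamma_+$, $\Gamma_-$, and $\omega$ to $\Lambda$ and to $\Sigma$, we obtain two loops $\widehat\Lambda$ and $\widehat\Sigma$ in $\mathbb C$. The first misses $[p,u]$, the second misses $[p,v]$, and they are homotopic in $\mathbb C\setminus\{p\}$.

On $\Sigma$ we have $g\ge0$ and $1\le d(v,\cdot)\le4$, so $\Sigma$ meets $\ell$ only in the positive real axis. Thus $\widehat\Sigma$ meets the nonpositive real axis only at $\omega=-1$. It leaves this point into one side of $\ell$ and returns from the other. Hence it has winding number $\pm1$ around $v=0$. Since it misses $[p,v]$, it has the same winding number around $p$, and so does $\widehat\Lambda$. But $[p,u]$ joins $p$ to $u=\infty$ without meeting $\widehat\Lambda$, a contradiction.
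\end{proof}

\begin{figure}[t]
\centering\small
\begin{tikzpicture}[x=1.9cm,y=1.9cm]
\filldraw[fill=black!6,draw=black!45] (-2,0) arc (180:360:2) -- cycle;
\draw[dashed,->] (0,0) -- (0,-2.35) node[right] {to $u$};
\foreach \e/\s in {1/+,-1/-}{
  \draw[dotted] (0,0) -- (\e*1.414,-1.414);
  \draw[line width=1.8pt,blue] (0,0) -- (\e*1.414,0) -- (\e*1.414,-0.414) -- (\e*2,0);
  \draw[thick,red] (\e*2,0) -- (\e*1.414,-0.414) -- (\e*1.414,-1.414) -- (\e*0.707,-1.293) -- (0,-2);
  \fill (\e*2,0) circle (1.7pt) node[above] {$w_{\s}$};
  \fill (\e*1.414,0) circle (1.7pt) node[above] {$y_{\s}$};
  \fill (\e*0.414,0) circle (1.7pt) node[above] {$c_{\s}$};
  \fill (\e*1.414,-0.414) circle (1.7pt);
  \node at (\e*1.2,-0.414) {$m_{\s}$};
  \fill (\e*1.414,-1.414) circle (1.7pt) node[below=2pt] {$z_{\s}$};
  \fill (\e*0.707,-0.707) circle (1.7pt) node[below] {$b_{\s}$};
  \fill (\e*0.707,-1.293) circle (1.7pt) node[above] {$n_{\s}$};
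}
\fill (0,0) circle (1.7pt) node[above] {$v$};
\fill (0,-2) circle (1.7pt) node[below left] {$x$};
\end{tikzpicture}
\caption{The points used for Proposition~\ref{prop:six}, drawn in the Euclidean plane with $u$ very far away. The path $\Lambda$ is thick and blue, and $\Sigma$ is red.}
\label{fig}
\end{figure}

The next lemma provides a wing in every Busemann surface.

\begin{lemma}\label{lem:wing}
There is a wing $(y,z,c,m)$ at $w$ such that $y=\gamma(s)$ with $s\in[1,2]$, and such that the number $k:=2-g(z)$ satisfies:
\begin{itemize}
\item[(i)] $k=2-s-g(y)\in[0,1]$ and $z\in[y,u]\setminus\{y\}$;
\item[(ii)] $B_k(v)\subseteq B(c)$;
\item[(iii)] $d(b^t,z)\le1$ for all $t\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $r\mapsto d(v,\gamma(r)^r)$ is continuous. It is at most $2$ at $r=1$ by the triangle inequality. It is at least $2$ at $r=2$, because $\gamma(2)^2$ has depth $2$. Choose $s\in[1,2]$ at which it equals $2$, and put
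\[y:=\gamma(s),\qquad z:=y^s,\qquad m:=y^{s-1}.\]
Then $g(z)=g(y)+s$, and (i) follows from \eqref{eq:sag}. Put $c:=\gamma(1-k)$, so that (ii) holds.

We have $d(m,z)=1$ and $d(m,w)\le(s-1)+(2-s)=1$. Moreover,
\[d(m,y)=s-1\le s-1+k=d(c,y)=1-g(y).\]
Since $b=\mi(z,v)$ and $y^{s/2}=\mi(z,y)$, inequality \eqref{eq:mid} gives
\begin{equation}\label{eq:half}
d(b,y^{s/2})\le s/2 .
\end{equation}
As $d(y^{s/2},m)=1-s/2$, we obtain $d(b,m)\le1$. This proves (W1). By \eqref{eq:chord}, the ball $B(b)$ contains $v$ and $\gamma(1)$, and hence it contains $c$. This proves (W2).

Finally, Lemma~\ref{lem:flow} and \eqref{eq:half} give $d(b^{s/2},z)\le s/2$. So $d(b^1,z)\le(1-s/2)+s/2=1$. Since also $d(b,z)=1$, the convexity of $B(z)$ gives (iii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:six}}\label{s:six}

Take the wings at $w_+$ and $w_-$ given by Lemma~\ref{lem:wing}, with their numbers $k_\pm$ and midpoints $b_\pm$. Put
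\[t:=\tfrac12(k_++k_-)\in[0,1],\qquad x_0:=\mi(z_+,z_-),\qquad x:=x_0^{\,t},\qquad n_\pm:=b_\pm^{\,t}.\]
Let $e_\pm$ be the point of $[v,b_\pm]$ at distance $t$ from $v$. By the concavity of $g$, we have $g(n_\pm)\ge0$ and $g(x_0)\ge2-t$. Therefore $d(v,x)\ge g(x)\ge2$.

\begin{claim}\label{cl:base}
The ball $B(n_\pm)$ contains $z_\pm$, $x$, $\ell(t)$, and $e_\pm$.
\end{claim}

\begin{proof}
It contains $z_\pm$ by Lemma~\ref{lem:wing}(iii). By Lemma~\ref{lem:flow} and \eqref{eq:mid},
\[d(n_\pm,x)\le d(b_\pm,x_0)\le\tfrac12d(v,z_\mp)=1,\qquad d(n_\pm,\ell(t))\le d(b_\pm,v)=1.\]
Finally, $d(n_\pm,e_\pm)\le d(n_\pm,b_\pm)+d(b_\pm,e_\pm)=t+(1-t)=1$.
\end{proof}

Let $U$ be the union of the six unit balls centered at $c_\pm,m_\pm,n_\pm$. Since $t\le\max\{k_+,k_-\}$, Lemma~\ref{lem:wing}(ii) shows that $B_t(v)\subseteq U$. For each sign, a move in $B(n_\pm)$ followed by a move in $B_t(v)$ gives
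\[\langle v,z_\pm,x\rangle=\langle v,e_\pm,z_\pm,x\rangle\simeq\langle v,e_\pm,\ell(t),x\rangle\simeq\langle v,\ell(t),x\rangle .\]
The last path does not depend on the sign, so $\langle v,z_+,x,z_-,v\rangle$ is null-homotopic in $U$. Lemma~\ref{lem:cover}, applied to the sequence $z_+,n_+,x,n_-,z_-$, gives $H\subseteq U$. \qed

\subsection{Proof of Proposition~\ref{prop:five}}\label{s:five}

In this subsection $\mathcal S$ is CAT(0). Put
\[\xi:=\sqrt3-1,\qquad e:=\ell(\xi),\qquad n:=\ell(\sqrt3).\]
We will replace the two middle balls by the single ball $B(n)$. For this we need wings with $z\in B(n)$ and $e\in B(c)$. Claim~\ref{cl:E} is a sharper form of Lemma~\ref{lem:flow}. Claim~\ref{cl:m} chooses $y,z,m$, and Claim~\ref{cl:c} chooses $c$.

\begin{claim}\label{cl:E}
Let $E(p,q):=d(p,q)^2-(g(p)-g(q))^2\ge0$. Then $E(p,q^t)\le E(p,q)$. In particular, if $p\in[\gamma(r),u]$ and $q\in[\gamma(r'),u]$, then
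\begin{equation}\label{eq:pyth}
d(p,q)^2\le(r-r')^2+(g(p)-g(q))^2 .
\end{equation}
\end{claim}

\begin{proof}
We may assume $q\ne u$. Apply \eqref{eq:cat} to $p$ and $[q,u]$, with $\lambda=t/d(q,u)$. On the real line \eqref{eq:cat} is an equality, which for the numbers $g(p)$, $g(q)$, and $g(u)=R$ reads
\[(g(p)-g(q^t))^2=(1-\lambda)(g(p)-g(q))^2+\lambda d(p,u)^2-\lambda(1-\lambda)d(q,u)^2 .\]
Subtracting gives $E(p,q^t)\le(1-\lambda)E(p,q)$. To obtain \eqref{eq:pyth}, apply this once to each argument of $E$.
\end{proof}

Fix a side of $\ell$, and let $G:=g(\gamma(1))$. By the concavity of $g$,
\begin{equation}\label{eq:G}
g(\gamma(s))\le sG\qquad\text{for } s\in[1,2].
\end{equation}

\begin{claim}\label{cl:m}
There are points $y=\gamma(s)$ with $s\in[1,2]$, $z$ with $d(v,z)=2$ and $g(z)\ge\sqrt3$, and $m$ with $g(m)\ge0$, which satisfy {\rm(W1)}. If $G<\xi/2$, they also satisfy
\begin{equation}\label{eq:slack}
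2-s-g(y)\ge2-g(z).
\end{equation}
\end{claim}

\begin{proof}
Let $(y_0,z_0,c_0,m_0)$ be the wing of Lemma~\ref{lem:wing}, with $y_0=\gamma(s_0)$. If $g(z_0)\ge\sqrt3$, take $y_0,z_0,m_0$. So assume that $g(z_0)<\sqrt3$.

Let $q(r)$ be the point of depth $\sqrt3$ on $[\gamma(r),u]$. It depends continuously on $r$, and $d(v,q(0))=\sqrt3$. The points $y_0,z_0,q(s_0)$ lie in this order on $[y_0,u]$, with $y_0\neq z_0$ and $d(v,y_0)\le2=d(v,z_0)$. By convexity, $d(v,q(s_0))\ge2$. Hence some point $z:=q(r)$ has $d(v,z)=2$. By \eqref{eq:pyth} we have $4\le r^2+3$, so $r\in[1,2]$.

Let $m$ be the point of depth $\sqrt3/2$ on $[\gamma(3/2),u]$, which exists by \eqref{eq:sag}. Inequality \eqref{eq:pyth} gives
\[d(m,w)^2\le\tfrac14+\tfrac34=1,\qquad d(m,z)^2\le(r-\tfrac32)^2+\tfrac34\le1,\qquad d(m,v)^2\le\tfrac94+\tfrac34=3 .\]
By \eqref{eq:cat}, $d(m,b)^2\le\frac12(3+1)-1=1$.

Let $s:=2-\xi$ and $y:=\gamma(s)$. Then $g(y)\le\xi$ by \eqref{eq:sag}. Using \eqref{eq:pyth} and $\xi^2-\xi=-(2-\sqrt3)\xi$, we get
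\[d(m,y)^2\le(\xi-\tfrac12)^2+\big(\tfrac{\sqrt3}2-g(y)\big)^2=(1-g(y))^2-(2-\sqrt3)(\xi-g(y))\le(1-g(y))^2 .\]
This proves (W1). If $G<\xi/2$, then \eqref{eq:G} gives $g(y)<s\xi/2=2\sqrt3-3$. Hence $2-s-g(y)>2-\sqrt3$, which proves \eqref{eq:slack}.
\end{proof}

\begin{claim}\label{cl:c}
For the points of Claim~\ref{cl:m}, there is a point $c$ that satisfies {\rm(W2)} and $e\in B(c)$.
\end{claim}

\begin{proof}
\noindent{\sf Case 1:} $G\ge\xi/2$.

Take $c:=\gamma(1)$. Then $v,b\in B(c)$ by \eqref{eq:chord}, and $d(c,y)=s-1\le1-g(y)$ by \eqref{eq:sag}. By Claim~\ref{cl:E},
\[d(c,e)^2\le E(c,v)+(G-\xi)^2=1-2\xi G+\xi^2\le1 .\]

\noindent{\sf Case 2:} $G<\xi/2$.

Write $g(z)=2\cos\alpha$ with $0\le\alpha\le30^\circ$, and let $x:=\ell(2)$. By Claim~\ref{cl:E},
\[d(z,x)^2\le E(z,v)+(2-g(z))^2=8-8\cos\alpha .\]
Draw Euclidean triangles $\bar v\bar w\bar z$ and $\bar v\bar z\bar x$ with the same side lengths as $vwz$ and $vzx$, on opposite sides of their common side $\bar v\bar z$. Both are isosceles with legs of length $2$, and they may be degenerate. Let $\beta$ and $\beta'$ be their angles at $\bar v$. Then $\beta\le60^\circ$ by \eqref{eq:chord}, and $\beta'\le\alpha$ by the last display.

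The union $Q$ of the two solid triangles is convex. So the two maps given by Theorem~A combine to a $1$-Lipschitz map $F:Q\to\mathcal S$. Let $\bar y,\bar b,\bar e$ be the points of the segments $\bar v\bar w,\bar v\bar z,\bar v\bar x$ that correspond to $y,b,e$. Put
\[\varphi:=\max\{0,\ \beta+\beta'-68^\circ\}.\]
Then $\varphi\le\beta$ and $\varphi\le\max\{0,\alpha-8^\circ\}\le\frac34\alpha$. Let $\bar c$ be the point of the triangle $\bar v\bar w\bar z$ with $|\bar v-\bar c|=1$ and $\angle\bar w\bar v\bar c=\varphi$. We take $c:=F(\bar c)$, so that $v\in B(c)$.

Since $\angle\bar c\bar v\bar b\le60^\circ$, we have $|\bar c-\bar b|\le1$. Since $\angle\bar c\bar v\bar e\le68^\circ$ and $2\cos68^\circ>0.74>\xi$, we have $|\bar c-\bar e|\le1$. Thus $b,e\in B(c)$.

It remains to bound $d(c,y)$. By the law of cosines,
\[d(c,y)^2\le|\bar c-\bar y|^2=(s-1)^2+4s\sin^2(\varphi/2).\]
On the other hand, \eqref{eq:slack} and \eqref{eq:G} give
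\[(1-g(y))^2-(s-1)^2=(2-s-g(y))\,(s-g(y))\ge4\sin^2(\alpha/2)\cdot s\,(1-\xi/2).\]
For $0\le\theta\le\pi/12$ we have $\theta\le1.012\sin\theta$. Hence, in radians,
\[\sin(\varphi/2)\le\tfrac34\cdot\tfrac\alpha2\le0.76\sin(\alpha/2).\]
Since $0.76^2<0.63<1-\xi/2$, it follows that $d(c,y)\le1-g(y)$.
\end{proof}

Claims~\ref{cl:m} and~\ref{cl:c} give wings at $w_+$ and $w_-$. On either side, Claim~\ref{cl:E} yields
\[d(n,z)^2\le E(v,z)+(g(z)-\sqrt3)^2=7-2\sqrt3\,g(z)\le1,\]
and then \eqref{eq:cat} yields $d(n,b)^2\le\frac12(3+1)-1=1$. So $B(n)$ contains $z_\pm$, $b_\pm$, and $e$.

Let $U$ be the union of the five unit balls centered at $c_\pm,m_\pm,n$. Two moves in $B(n)$, followed by one in each of $B(c_+)$ and $B(c_-)$, give
\begin{align*}
\langle v,z_+,z_-,v\rangle&=\langle v,b_+,z_+,z_-,b_-,v\rangle\simeq\langle v,b_+,b_-,v\rangle\\
&\simeq\langle v,b_+,e,b_-,v\rangle\simeq\langle v,e,v\rangle .
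\end{align*}
So this loop is null-homotopic in $U$. Lemma~\ref{lem:cover}, applied to the sequence $z_+,n,z_-$, gives $H\subseteq U$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{s:sharp}

We combine five points of a flat quarter-disk, which need three balls, with three points that force two more balls to be centered where they cover none of the five.

In $\mathbb R^2$ let $v:=(0,0)$ and $o:=(0,1)$. Let $q_1,\dots,q_4$ be the points $2(\cos\theta,\sin\theta)$ for $\theta=5^\circ,20^\circ,70^\circ,85^\circ$. The triangles $vq_1q_2$ and $vq_3q_4$ are acute, with circumradius $1/\cos7.5^\circ>1$. Choose $t>0$ so small that, for $q_0:=(t,t^2/4)$, no unit disk contains $\{q_0,q_1,q_2\}$ or $\{q_0,q_3,q_4\}$.

Two unit disks cannot cover $q_0,\dots,q_4$. Indeed, each of the pairs $q_1q_3$, $q_1q_4$, $q_2q_4$ is at distance more than $2$. So one disk would contain $q_1,q_2$ and the other $q_3,q_4$, and neither could contain $q_0$.

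All five points are at distance more than $1$ from $o$. Choose $\varepsilon\in(0,1/10)$ so that they are at distance more than $1+3\varepsilon$ from $o$. Let $T$ be the equilateral triangle with vertices
\[y_1:=(0,1-\varepsilon),\qquad y_2:=(-\sqrt3\,\varepsilon,1),\qquad y_3:=(0,1+\varepsilon).\]
For large $R$, let $\mathcal P$ be the simple polygon formed by the rectangle $[0,2]\times[0,R]$, the triangle $T$, and the mirror image of $T$ in the horizontal line through $M:=(0,R/2)$. Extend $\mathcal P$ to a CAT(0) surface by attaching half-planes, as in Subsection~2.1.

Let $p_i$ be the point at distance $1-1.1\varepsilon$ from $y_i$ on the ray along which the two half-planes at $y_i$ are glued. This ray makes an angle of at least $\pi$ with every direction at $y_i$ that points into $\mathcal P$. Put $S_0:=\{v,q_0,\dots,q_4,p_1,p_2,p_3\}$. Let $S$ be the union of $S_0$ and its mirror image, and let $u:=(0,R)$ be the image of $v$.

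We have $d(v,y_i)\le1+\varepsilon$ and $d(M,y_i)\le R/2-1+\varepsilon$. Hence $S_0\subseteq B_2(v)$ and $d(M,p_i)<R/2$. Each $q_i$ has positive second coordinate, so $d(M,q_i)<R/2$ when $R$ is large. Since $d(u,v)=R$, the pair $u,v$ is the unique diametral pair of $S$. By symmetry, it remains to show that $S_0$ needs five balls.

Consider a covering of $S_0$ by unit balls. By the angle condition, the union $K$ of $\mathcal P$ and the segments $[y_i,p_i]$ is convex. Projecting onto $K$, we may assume that all centers lie in $K$. A center on $[y_i,p_i]$ can be moved to $y_i$ without uncovering any point of $S_0$. So we may assume that all centers lie in $\mathcal P$, where $d$ is at least the Euclidean distance.

A ball containing $p_i$ now has its center within $1.1\varepsilon$ of $y_i$. The circumradius of $T$ is $2\varepsilon/\sqrt3>1.1\varepsilon$, so at least two balls are used for $p_1,p_2,p_3$. Their centers are within Euclidean distance $(\sqrt3+1.1)\varepsilon<3\varepsilon$ of $o$, so these balls contain none of $q_0,\dots,q_4$. Those five points need three further balls. \qed

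\section{Open questions}

The best constant in the inequality $\rho(S)\le\kappa\nu(S)$ lies between $3$ and $6$ for Busemann surfaces, and between $3$ and $5$ for CAT(0) surfaces. We end with three questions about these gaps.

\begin{question}
Does the bound $\rho(S)\le4\nu(S)-1$ for normed planes hold on every Busemann surface, or at least on every CAT(0) surface? Proposition~\ref{prop:sharp} rules out a proof that covers the neighborhood of a diametral point with four balls. It does not rule out the weak doubling property with constant $4$ for another choice of $v$.
\end{question}

\begin{question}
Can six be replaced by five in Proposition~\ref{prop:six}? By Proposition~\ref{prop:sharp}, the optimal number is one of these two.
\end{question}

\begin{question}
The set in Proposition~\ref{prop:sharp} is far from convex. Is $\rho(S)\le3\nu(S)$ when $S$ is convex, and in particular when $S$ is a whole simple polygon?
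\end{question}

\end{document}
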